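\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\m}{\mathbf{m}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ot}{\Omega_T}
\newcommand{\ob}{\overline{\Omega}}
\newcommand{\mnp}{(\m\cdot\nabla p)}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A biological network formation model]
{A short proof of global existence of strong solutions to a biological
network formation model in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Biological network formation, cubic nonlinearity, Morrey estimate,
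global existence}

\begin{document}

\begin{abstract}
We consider the Dirichlet problem for the system
$-\dv[(I+\m\m^T)\nabla p]=s(x)$,
$\m_t-\alpha^2\Delta\m+|\m|^{2(\gamma-1)}\m=\beta^2\mnp\nabla p$
in a bounded planar domain. We give a short proof that, for data of any size
and on any time interval, it has a weak solution with $|\nabla p|$ and
$|\nabla\m|$ bounded. The bounds do not depend on the length of the interval.
If $M^2=1+\sup|\m|^2$, then the energy of $p$ in a disk of radius $r$ is at
most $cr^{1/(9M)}$. Inserted into the equation for $|\m|^2$, this gives
$M^2\leq c+cM$, and linear theory does the rest.
\end{abstract}

\maketitle

\section{Introduction}

The model of Hu and Cai \cite{HC,HMP} describes how a biological transport
network, such as the veins of a leaf, adapts to the flow that it carries. Let
$\Omega\subset\R^2$ be a bounded domain, let $T>0$, and write
$\ot=\Omega\times(0,T)$. The unknowns are a pressure $p(x,t)\in\R$ and a
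conductance $\m(x,t)\in\R^2$, which are governed by
\begin{align}
-\dv\left[(I+\m\m^T)\nabla p\right]&=s(x)&&\text{in }\ot,\label{e1}\\
\m_t-\alpha^2\Delta\m+|\m|^{2(\gamma-1)}\m&=\beta^2\mnp\nabla p
 &&\text{in }\ot,\label{e2}\\
p=0,\quad \m&=0&&\text{on }\partial\Omega\times(0,T),\label{e3}\\
\m(\cdot,0)&=\m_0&&\text{in }\Omega.\label{e4}
\end{align}
Solutions are understood as in \cite{HMP,X1}.

\begin{definition}
We call $(\m,p)$ a weak solution of \eqref{e1}--\eqref{e4} when:
\begin{enumerate}
\item[(D1)] $\m\in L^\infty(0,T;(W^{1,2}_0(\Omega)\cap L^{2\gamma}(\Omega))^2)$,
$\m_t\in (L^2(\ot))^2$, $p\in L^\infty(0,T;W^{1,2}_0(\Omega))$, and
$\m\cdot\nabla p\in L^\infty(0,T;L^2(\Omega))$;
\item[(D2)] $\m$, as an element of $C([0,T];(L^2(\Omega))^2)$, equals $\m_0$
at $t=0$;
\item[(D3)] \eqref{e1} and \eqref{e2} hold in the sense of distributions.
\end{enumerate}
\end{definition}

Global weak solutions were constructed in \cite{HMP,HMPS} from the gradient
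flow structure of the system. Their partial regularity was studied in
\cite{LX,X3}, and \cite{X3} also contains a local existence theorem for strong
solutions. Full regularity is harder, because (D1) places the cubic term in
\eqref{e2} only in $L^\infty(0,T;L^1(\Omega))$ and gives no upper bound for the
coefficients of \eqref{e1}.

The global existence of a solution with bounded gradients in two dimensions is
the main theorem of Xu \cite{X1}. The argument there derives a degenerate
elliptic equation for the energy density
\begin{equation}\label{vdef}
v=A\nabla p\cdot\nabla p=|\nabla p|^2+\mnp^2,\qquad A=I+\m\m^T,
\end{equation}
applies De Giorgi iteration to it, and then continues a local solution in time.
Xu later pointed out in \cite{X2} that this argument in fact requires small
data. In the same paper he proved, without any smallness, that every weak
solution is H\"older continuous in the interior. That proof starts from a
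logarithmic modulus of continuity for $p$, obtained in earlier work, and
combines it with an inequality for the Stummel--Kato class and a refinement of
the Campanato--Morrey lemma. Carrillo, Li and Xie \cite{CLX} note that global
classical solutions for $\gamma\geq1$ follow from \cite{X2} and \cite{X3}. They
prove that these are bounded uniformly in time if the diffusion coefficient is
large.

Our purpose is to give a short and direct proof of the theorem stated in
\cite{X1}, for data of any size. We assume:
\begin{enumerate}
\item[(H1)] $s\in L^\infty(\Omega)$;
\item[(H2)] $\alpha,\beta>0$ and $\gamma>\frac12$;
\item[(H3)] $\m_0\in(W^{1,\infty}_0(\Omega))^2$, that is, $\m_0$ is Lipschitz
on $\ob$ and vanishes on $\partial\Omega$.
\end{enumerate}

\begin{main}
Suppose that $\Omega\subset\R^2$ is a bounded domain of class
$C^{2+\varepsilon}$, $0<\varepsilon<1$, and that \textup{(H1)--(H3)} are
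satisfied. For every $T>0$, problem \eqref{e1}--\eqref{e4} has a weak solution
$(\m,p)$ such that
\begin{equation}\label{goal}
\|\nabla p\|_{\infty,\ot}+\|\nabla\m\|_{\infty,\ot}\leq c,
\end{equation}
where $c$ does not depend on $T$.
\end{main}

This contains the statement in \cite{X1}, which also assumes
$\partial\Omega\in C^{3+\varepsilon}$ and $s\in W^{1,q}(\Omega)$ for some
$q>1$, and does not assert uniformity in $T$. Unlike \cite{X2}, we do not
address the regularity of an arbitrary weak solution.

The idea is as follows. Put $M^2=1+\sup_{\ot}|\m|^2$, so that the eigenvalues
of $A$ lie in $[1,M^2]$. By a theorem of Piccinini and Spagnolo \cite{PS}, the
H\"older exponent for a planar equation with such coefficients is $1/M$, the
\emph{square root} of the ellipticity ratio. Their argument on circles, adapted
to include the source and the boundary, gives
\[
\int_{\Omega\cap B_r(y)}v\,dx\leq cr^{\delta},\qquad \delta=\frac1{9M},
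\]
with $c$ independent of $M$. The heat potential of such a function is at most
$c/\delta$. On the other hand, \eqref{e2} implies
$(\partial_t-\alpha^2\Delta)|\m|^2\leq2\beta^2v$. Therefore
\begin{equation}\label{idea}
M^2\leq c+cM,
\end{equation}
and $\m$ is bounded. The same two estimates then show that $\m$ is H\"older
continuous in $x$, and \eqref{goal} follows from linear theory.

The comparison of $|\m|^2$ with a heat potential is taken from
\cite[Lemma 2.2]{X1}, where it is used under the hypothesis that $p$ is
H\"older continuous. H\"older estimates by means of heat potentials were used
earlier for the thermistor problem; see \cite{Y}. What we add is the
observation that, once the dependence on $M$ is recorded, these estimates close
in the form \eqref{idea}. As a result we never differentiate \eqref{e1}, and we
need no iteration, no energy dissipation identity, and no previous result on
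the system.

Section 2 contains the linear theory. In Section 3 we prove the decay estimate
for $v$, deduce the a priori bound, and obtain the solution from the
Leray--Schauder theorem.

Throughout, $c$ stands for a positive constant that depends at most on
$\Omega$, $\alpha$, $\beta$, $\gamma$, $\|s\|_\infty$ and
$\|\nabla\m_0\|_\infty$. In particular, it never depends on $T$, $M$ or
$\delta$. We write $\|\cdot\|_q$ and $\|\cdot\|_{q,\ot}$ for the norms of
$L^q(\Omega)$ and $L^q(\ot)$, and
$\|\cdot\|_{C^\sigma}=\|\cdot\|_\infty+[\,\cdot\,]_\sigma$ for the H\"older
norm on $\ob$.

\section{Preliminary results}

We begin by listing the textbook facts on linear equations that will be used.
The first is the Schauder estimate in divergence form
\cite[Theorems 8.16, 8.33 and 8.34]{GT}.

\begin{enumerate}
\item[(E)] Let $0<\sigma<1$ and $\m\in(C^\sigma(\ob))^2$. The unique weak
solution of
\begin{equation}\label{ell}
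-\dv[(I+\m\m^T)\nabla p]=s\quad\text{in }\Omega,\qquad p\in W^{1,2}_0(\Omega),
\end{equation}
belongs to $C^1(\ob)$, and $\|\nabla p\|_\infty$ is bounded in terms of
$\Omega$, $\sigma$, $\|s\|_\infty$ and an upper bound for $\|\m\|_{C^\sigma}$.
\end{enumerate}

The others concern the semigroup $S(t)$ generated by $\alpha^2\Delta$ in
$\Omega$ with zero boundary values.

\begin{enumerate}
\item[(P1)] The kernel of $S(t)$ satisfies
$0\leq G(x,y,t)\leq(4\pi\alpha^2t)^{-1}e^{-|x-y|^2/(4\alpha^2t)}$.
\item[(P2)] There is $\mu=\mu(\Omega,\alpha)>0$ such that, for
$g\in L^\infty(\Omega)$ and $t>0$, we have $S(t)g\in W^{1,\infty}_0(\Omega)$ and
\[
\|S(t)g\|_\infty+\sqrt t\,\|\nabla S(t)g\|_\infty
\leq ce^{-2\mu t}\|g\|_\infty .
\]
\item[(P3)] For $g\in W^{1,2}_0(\Omega)$ and $f\in L^2(\ot)$, the problem
$z_t-\alpha^2\Delta z=f$, $z(0)=g$ has exactly one solution in
\[
W=\{z\in L^2(0,T;W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)):z_t\in L^2(\ot)\}.
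\]
It satisfies $\|z_t\|_{2,\ot}\leq c\|\nabla g\|_2+c\|f\|_{2,\ot}$ and is given
by
\begin{equation}\label{duh}
z(t)=S(t)g+(Vf)(t),\qquad (Vf)(t)=\int_0^tS(t-\tau)f(\tau)\,d\tau .
\end{equation}
\end{enumerate}

Here (P1) is the maximum principle, and (P3) is the standard $L^2$ theory
\cite[Chapter III, \S6]{LSU}. For $t\leq1$, (P2) follows from the estimates for
the Green function in \cite[Chapter IV, Theorem 16.3]{LSU}. For $t>1$ one
writes $S(t)=S(1)S(t-1)$ and uses the comparison
$|S(t)g|\leq2\|g\|_\infty e^{-\alpha^2t/R^2}\cos(x_1/R)$, valid when
$\Omega\subset B_R(0)$.

The next lemma is also classical. We include the usual barrier argument.

\begin{lemma}\label{lip}
If $g\in W^{1,\infty}_0(\Omega)$ and $f\in L^\infty(\ot)$, then the function
$z$ in \eqref{duh} satisfies
\[
\|\nabla z(t)\|_{\infty}\leq c\|\nabla g\|_\infty+c\|f\|_{\infty,\ot},
\qquad 0\leq t\leq T.
\]
\end{lemma}

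\begin{proof}
The bound for $\nabla Vf$ follows from (P2), since $t^{-1/2}e^{-2\mu t}$ is
integrable on $(0,\infty)$. So let $z=S(t)g$, which is continuous on
$\ob\times[0,T]$, and put $L=\|\nabla g\|_\infty$. Let $\phi\in C^2(\ob)$ solve
$-\Delta\phi=1$ with zero boundary values. By Hopf's lemma, $\phi$ is
comparable to $d(x)=\operatorname{dist}(x,\partial\Omega)$. Hence
$|g|\leq cL\phi$, and the maximum principle gives $|z|\leq cL\phi\leq cLd$.

For $h\in\R^2$, the difference $z(x+h,t)-z(x,t)$ solves the heat equation for
$x\in\Omega\cap(\Omega-h)$. Its modulus is at most $L|h|$ at $t=0$. It is at
most $cL|h|$ on the lateral boundary, where $x$ or $x+h$ lies on
$\partial\Omega$. By the maximum principle it is at most $cL|h|$ everywhere.
\end{proof}

We now estimate the heat potential of a function in a Morrey space. The factor
$1/\delta$ is what matters later.

\begin{lemma}\label{pot}
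Let $0<\delta\leq1$ and $f\in L^\infty(\ot)$. Suppose that, for almost every
$t$,
\[
\int_{\Omega\cap B_r(y)}|f(x,t)|\,dx\leq Kr^\delta
\qquad\text{for all }y\in\Omega,\ r>0.
\]
Then $\|(Vf)(t)\|_{C^{\delta/2}}\leq cK/\delta$ for $0\leq t\leq T$, where $c$
depends only on $\Omega$ and $\alpha$.
\end{lemma}

\begin{proof}
Let $g=f(\cdot,\tau)$ be a time slice that satisfies the hypothesis. From (P1),
the formula $e^{-a}=\int_a^\infty e^{-\rho}d\rho$ and Fubini's theorem we get
\[
|S(t)g(y)|\leq\frac1{4\pi\alpha^2t}\int_0^\infty e^{-\rho}
\int_{\Omega\cap B_{2\alpha\sqrt{t\rho}}(y)}|g|\,dx\,d\rho
\leq cKt^{\frac\delta2-1}.
\]
The constant is independent of $\delta$ because
$(2\alpha\sqrt\rho)^\delta\leq1+2\alpha\sqrt\rho$. Writing $S(t)=S(t/2)S(t/2)$
and using (P2), we obtain
\[
\|S(t)g\|_\infty+\sqrt t\,\|\nabla S(t)g\|_\infty
\leq cKe^{-\mu t}t^{\frac\delta2-1}.
\]
Every $\varphi\in W^{1,\infty}_0(\Omega)$ satisfies
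$[\varphi]_\sigma\leq2\|\varphi\|_\infty^{1-\sigma}
\|\nabla\varphi\|_\infty^\sigma$. With $\sigma=\delta/2$ this yields
\[
\|S(t)g\|_{C^{\delta/2}}\leq
cKe^{-\mu t}\left(t^{\frac\delta2-1}+t^{\frac\delta4-1}\right).
\]
The integral of the right side over $(0,\infty)$ is at most
$cK(6/\delta+2/\mu)$, and the lemma follows.
\end{proof}

\section{Bounds for \texorpdfstring{$\nabla p$ and $\nabla\m$}{the gradients}}

We first treat the pressure equation at a fixed time, by the method of
\cite{PS}.

\begin{theorem}\label{decay}
Let $\m$ be H\"older continuous on $\ob$, and let $M\geq1$ satisfy
$1+|\m|^2\leq M^2$ in $\Omega$. Let $p$ solve \eqref{ell}, and define $v$ by
\eqref{vdef}. Then
\begin{equation}\label{morrey}
\int_{\Omega\cap B_r(y)}v\,dx\leq cr^{\frac1{9M}}
\qquad\text{for all }y\in\Omega,\ r>0,
\end{equation}
where $c$ depends only on $\Omega$ and $\|s\|_\infty$.
\end{theorem}

\begin{proof}
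The field
\[
\F(x)=\frac1{2\pi}\int_\Omega\frac{x-\xi}{|x-\xi|^2}\,s(\xi)\,d\xi
\]
is continuous on $\ob$ and satisfies $\dv\F=s$ and
$|\F|\leq b:=\|s\|_\infty\operatorname{diam}\Omega$ in $\Omega$. By (E), the
field $\J=A\nabla p+\F$ is also continuous on $\ob$, and \eqref{ell} says that
\begin{equation}\label{free}
\int_\Omega\J\cdot\nabla\varphi\,dx=0
\qquad\text{for all }\varphi\in W^{1,2}_0(\Omega).
\end{equation}
Since $A$ is symmetric with eigenvalues in $[1,M^2]$, we have
$|\nabla p|^2\leq v$ and $|A\nabla p|^2\leq M^2v$. Hence
\begin{equation}\label{point}
|\J|\leq M\sqrt v+b\leq2M\sqrt{v+b^2},\qquad
\J\cdot\nabla p\geq v-b\sqrt v\geq\tfrac12(v-b^2).
\end{equation}
In particular, the choice $\varphi=p$ in \eqref{free} gives
\begin{equation}\label{total}
\int_\Omega v\,dx\leq b^2|\Omega|.
\end{equation}

Extend $p$, $\nabla p$, $v$ and $\J$ by zero outside $\Omega$. Then $p$ is
Lipschitz on $\R^2$, and \eqref{point} remains true. Fix $y\in\Omega$, write
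$B_r=B_r(y)$, and set
\[
E(r)=\int_{B_r}(v+b^2)\,dx .
\]
This function is locally Lipschitz, and
$E'(r)=\int_{\partial B_r}(v+b^2)\,d\ell$ for almost every $r$.

The boundary of $\Omega$ consists of finitely many closed curves. Choose
$r_0\in(0,1]$ so that each of them has diameter greater than $2r_0$, and let
$r\leq r_0$. None of these curves fits inside $\overline{B_r}$, so either
$\overline{B_r}\subset\Omega$ or $\partial B_r$ meets $\partial\Omega$. In the
first case let $k$ be any value taken by $p$ on $\partial B_r$. In the second
case let $k=0$. In both cases $p-k$ vanishes at some point of $\partial B_r$,
and its derivative along this circle is at most $\sqrt v$ in modulus almost
everywhere. Wirtinger's inequality for a function that vanishes at both ends of
an interval of length $2\pi r$ gives
\begin{equation}\label{wirt}
\int_{\partial B_r}(p-k)^2\,d\ell\leq4r^2\int_{\partial B_r}v\,d\ell .
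\end{equation}
Also in both cases, $(p-k)\J$ is continuous on $\overline{B_r}$, and
$\varphi=(p-k)\min\{1,(r-|x-y|)^+/h\}$ belongs to $W^{1,2}_0(\Omega)$ for
$h>0$. We insert this function in \eqref{free} and let $h\to0$. With $\nu$ the
outer unit normal of $B_r$, we find for almost every $r\leq r_0$ that
\[
\int_{B_r}\J\cdot\nabla p\,dx=\int_{\partial B_r}(p-k)\,\J\cdot\nu\,d\ell
\leq2r\sqrt{E'(r)}\cdot2M\sqrt{E'(r)}=4MrE'(r),
\]
where we used the Cauchy--Schwarz inequality, \eqref{wirt} and the first part
of \eqref{point}. The second part of \eqref{point} and the bound
$E'(r)\geq2\pi b^2r$ now give
\[
E(r)\leq2\int_{B_r}\J\cdot\nabla p\,dx+2\pi b^2r^2
\leq(8M+1)\,rE'(r)\leq9MrE'(r).
\]
Thus, with $\delta=1/(9M)$, the function $r^{-\delta}E(r)$ is nondecreasing on
$(0,r_0]$. Together with \eqref{total}, this shows that
\[
\int_{B_r}v\,dx\leq\left(\frac r{r_0}\right)^{\delta}b^2(|\Omega|+\pi)
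\]
for $r\leq r_0$. For $r>r_0$ the same inequality follows from \eqref{total}
alone. Since $r_0^{-\delta}\leq r_0^{-1}$, we obtain \eqref{morrey}.
\end{proof}

We next write \eqref{e1}--\eqref{e4} as a fixed point problem in the Banach
space
\[
X=C\big([0,T];(C^{1/2}(\ob))^2\big).
\]
Given $\m\in X$, let $p(t)$ solve \eqref{ell} with coefficient $\m(t)$, and put
\[
\f=\beta^2\mnp\nabla p-|\m|^{2(\gamma-1)}\m .
\]
The last term is taken to be zero where $\m=0$. It is a continuous function of
$\m$ because $\gamma>\frac12$. If $p$ and $\tilde p$ solve \eqref{ell} with
coefficient matrices $A$ and $\tilde A$, then testing the difference of the
equations with $p-\tilde p$ gives
\begin{equation}\label{stab}
\|\nabla p-\nabla\tilde p\|_2\leq\|A-\tilde A\|_\infty\|\nabla\tilde p\|_2 .
\end{equation}
Hence $p\in C([0,T];W^{1,2}_0(\Omega))$. By (E), both $\nabla p$ and $\f$ are
bounded in $\ot$, uniformly for $\m$ in a bounded subset of $X$. Define
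\[
(\B\m)(t)=S(t)\m_0+(V\f)(t).
\]

\begin{theorem}\label{apriori}
If $\m\in X$ and $\m=\lambda\B\m$ for some $\lambda\in[0,1]$, then
\eqref{goal} holds, with $c$ independent of $\m$, $\lambda$ and $T$.
\end{theorem}

\begin{proof}
By (P3) and Lemma \ref{lip}, the components of $\m$ belong to $W$, the
functions $\m$ and $\nabla\m$ are bounded, and
$\m_t-\alpha^2\Delta\m=\lambda\f$. Consequently $u=|\m|^2$ belongs to $W$, its
initial value is $\lambda^2|\m_0|^2$, and
\[
u_t-\alpha^2\Delta u
=2\lambda\beta^2\mnp^2-2\lambda|\m|^{2\gamma}-2\alpha^2|\nabla\m|^2
\leq2\beta^2v .
\]
It follows from \eqref{duh} and (P1) that
$u\leq\|\m_0\|_\infty^2+2\beta^2Vv$. Let $M=(1+\sup_{\ot}u)^{1/2}$, which is
finite because $\m\in X$. By Theorem \ref{decay}, Lemma \ref{pot} applies to
$v$ with $K=c$ and $\delta=1/(9M)$. Thus $Vv\leq cM$, and
\[
M^2\leq1+\|\m_0\|_\infty^2+cM .
\]
Therefore $M\leq M_0$, where $M_0$ depends only on the same data as $c$.

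Now put $\delta_0=1/(9M_0)$. We have $|\f|\leq\beta^2v+M_0^{2\gamma-1}$ and
$|\Omega\cap B_r(y)|\leq(\pi+|\Omega|)r^{\delta_0}$. So Theorem \ref{decay},
used with $M_0$ in place of $M$, shows that $\f$ satisfies the hypothesis of
Lemma \ref{pot} with $K=c$ and $\delta=\delta_0$. Applying that lemma to $V\f$
and Lemma \ref{lip} to $S(t)\m_0$, we get
\[
\|\m(t)\|_{C^{\delta_0/2}}\leq c,\qquad0\leq t\leq T.
\]
Then (E) with $\sigma=\delta_0/2$ gives $\|\nabla p\|_{\infty,\ot}\leq c$.
Hence $\|\f\|_{\infty,\ot}\leq c$, and Lemma \ref{lip} gives
$\|\nabla\m\|_{\infty,\ot}\leq c$.
\end{proof}

Note that an exponent of order $M^{-2}$ in \eqref{morrey} would have led only
to $M^2\leq c+cM^2$. The dimension matters as well. In $\R^N$ the proof of
Lemma \ref{pot} needs a decay exponent greater than $N-2$, so a small positive
exponent is of no use when $N\geq3$.

\begin{proof}[Proof of the Main Theorem]
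By Lemma \ref{lip} and (P3), $\B$ maps each bounded subset of $X$ to a family
that is bounded in $L^\infty(0,T;(W^{1,5}_0(\Omega))^2)$ and has time
derivatives bounded in $(L^2(\ot))^2$. The first of the embeddings
$W^{1,5}_0(\Omega)\subset C^{1/2}(\ob)\subset L^2(\Omega)$ is compact, so by
the Aubin--Lions--Simon lemma \cite[Corollary 4]{S} such a family is a
relatively compact subset of $X$.

If $\m_n\to\m$ in $X$, then \eqref{stab} and the uniform bound for
$\nabla p_n$ show that $\f_n\to\f$ in $(L^2(\ot))^2$. Hence $\B\m_n\to\B\m$ in
$C([0,T];(L^2(\Omega))^2)$ by (P3), and in $X$ by compactness. Thus
$\B:X\to X$ is continuous and compact.

The Leray--Schauder theorem \cite[Theorem 11.3]{GT} states that such a map has
a fixed point if the solutions of $\m=\lambda\B\m$, $0\leq\lambda\leq1$, form a
bounded set. These solutions vanish on $\partial\Omega$, so Theorem
\ref{apriori} bounds them in $X$. Let $\m$ be a fixed point and $p$ the
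associated pressure. By construction and (P3), the pair satisfies (D2) and
(D3), it vanishes on $\partial\Omega\times(0,T)$, and $\m_t\in(L^2(\ot))^2$.
Theorem \ref{apriori} with $\lambda=1$ gives \eqref{goal}, and with it the
remaining conditions in (D1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLX} J. A. Carrillo, B. Li and L. Xie,
\emph{Boundedness and stability of a 2-D parabolic-elliptic system arising in
biological transport networks}, arXiv:2503.12081.

\bibitem{GT} D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, Berlin, 1983.

\bibitem{HMP} J. Haskovec, P. Markowich and B. Perthame,
\emph{Mathematical analysis of a PDE system for biological network formation},
Comm. Partial Differential Equations \textbf{40} (2015), 918--956.

\bibitem{HMPS} J. Haskovec, P. Markowich, B. Perthame and M. Schlottbom,
\emph{Notes on a PDE system for biological network formation},
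Nonlinear Anal. \textbf{138} (2016), 127--155.

\bibitem{HC} D. Hu and D. Cai,
\emph{Adaptation and optimization of biological transport networks},
Phys. Rev. Lett. \textbf{111} (2013), 138701.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva,
\emph{Linear and Quasi-linear Equations of Parabolic Type},
Amer. Math. Soc., Providence, RI, 1968.

\bibitem{LX} J.-G. Liu and X. Xu,
\emph{Partial regularity of weak solutions to a PDE system with cubic
nonlinearity}, J. Differential Equations \textbf{264} (2018), 5489--5526.

\bibitem{PS} L. C. Piccinini and S. Spagnolo,
\emph{On the H\"older continuity of solutions of second order elliptic
equations in two variables}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{26}
(1972), 391--402.

\bibitem{S} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$},
Ann. Mat. Pura Appl. (4) \textbf{146} (1987), 65--96.

\bibitem{X1} X. Xu,
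\emph{Global existence of strong solutions to a biological network formulation
model in $2+1$ dimensions}, Discrete Contin. Dyn. Syst. \textbf{40} (2020);
arXiv:1911.01970.

\bibitem{X2} X. Xu,
\emph{H\"older continuity of weak solutions to an elliptic-parabolic system
modeling biological transportation network}, arXiv:2212.01339.

\bibitem{X3} X. Xu,
\emph{Partial regularity of weak solutions and life-span of smooth solutions to
a biological network formulation model}, arXiv:1706.06057.

\bibitem{Y} G. Yuan, \emph{Regularity of solutions of the thermistor problem},
Appl. Anal. \textbf{53} (1994), doi:10.1080/00036819408840253.

\end{thebibliography}

\end{document}
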